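\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hypo}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gh}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Qt}{Q_{\mathrm{tot}}}
\DeclareMathOperator{\Ran}{Ran}

\title[Optimal local decay for weak interactions]{Optimal Local Decay and Asymptotic Completeness for Weak Interactions with Massless Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

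\begin{abstract}
We study, at small coupling, the model of Barbaroux, Faupin and Guillot for the decay of the boson $Z^0$ into massless neutrinos and antineutrinos. Below the boson mass, and under their hypotheses, we prove asymptotic completeness and local decay at the optimal rate $t^{-s}$ for weights of order $s<3/2$. For smoother cutoffs the exact rate is $t^{-\min(s,3)}$, for every $s$. If the cutoffs are also regular in the boson momentum, then asymptotic completeness holds on the whole Fock space and local decay holds with no energy cutoff. The exact rate is then $t^{-\min(s,3/2)}$, with a logarithm at $s=3/2$. Examples show that neither this regularity nor the smallness of the coupling can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long-time behavior of a Hamiltonian $H$ which describes the weak decay of the boson $Z^0$ into a neutrino and an antineutrino. The model is due to Barbaroux, Faupin and Guillot \cite{BFG}. Both fermions are massless. The interaction is cut off in space and at high momenta, but not in the infrared.

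For small coupling, it is shown in \cite{BFG} that $H$ has a unique ground state, with projection $P_{\mathrm{gs}}$, and that
\begin{equation}\label{eq:BFG}
\big\|\la Q\ra^{-s}e^{-itH}\chi(H)(1-P_{\mathrm{gs}})\la Q\ra^{-s}\big\|\le C\la t\ra^{-s+\eta},\qquad 0<\eta<s\le 1 .
\end{equation}
Here $Q$ is the second quantized position of the fermions, and $\chi$ is supported below the boson mass. The authors suggest that the infrared behavior of the interaction may limit the rate of decay. They also expect that every initial state relaxes to the ground state, and leave open the scattering theory needed to prove it.

We settle both questions. Under the hypotheses of \cite{BFG}, we remove the loss $\eta$, go beyond $s=1$, and prove asymptotic completeness below the boson mass. With cutoffs of class $C^4$ the rate is exactly $t^{-\min(s,3)}$, as for a free massless particle. With two additional derivatives in the boson momentum, the restriction on the energy disappears: the wave operator is unitary, every state relaxes to the ground state, and we determine the rate of local decay for every weight.

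We do not use Mourre's theory. The proofs rest on estimates of commutators with the interacting fields that are uniform in time, and on a representation of the evolution in terms of asymptotic particles.

Section \ref{S2} contains the model, the results and a comparison with earlier work. Asymptotic completeness is proven in Section \ref{S3} and local decay in Section \ref{S4}. The counterexamples are in Section \ref{S5}. Appendix \ref{appA} decomposes the interaction, and Appendix \ref{appB} bounds products of time-evolved fields.

\section{The model and the results}\label{S2}

\subsection{The model}
We follow \cite[Section 2.1]{BFG}, with a more compact notation.

\subsubsection{The free Hamiltonian}
A fermion is described by the modulus $p\ge0$ of its momentum and by a discrete index $\gamma=(j,m_j,\kappa_j,\pm)$. The first three entries are the angular momentum quantum numbers, and the sign distinguishes neutrinos from antineutrinos. Let $\mathfrak k$ be the Hilbert space with orthonormal basis $(e_\gamma)$, and set
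\[
\gh_D:=L^2(\R_+;\mathfrak k),\qquad \gh_Z:=L^2(\R^3;\C^3),\qquad \cH:=\gF_D\otimes\gF_Z:=\gF_a(\gh_D)\otimes\gF_s(\gh_Z).
\]
(A further finite multiplicity, as in \cite{BFG}, would change nothing.) We write $\Omega$ for the vacuum, $b^\sharp$ and $a^\sharp$ for the fermionic and bosonic creation and annihilation operators, $c^\sharp$ for either kind, and $N_Z$ for the number of bosons. The dispersion relation $\omega$ is $p$ on $\gh_D$ and $(k^2+m_Z^2)^{1/2}$ on $\gh_Z$, with $m_Z>0$. The free Hamiltonian is $H_0:=H_D+H_Z$, where each term is $\dG(\omega)$.

Spinor harmonics identify $\mathfrak k$ with $L^2(S^2;\C^4)$. Then $f\in\gh_D$ is identified with the function $p\theta\mapsto p^{-1}f(p)(\theta)$ in $L^2(\R^3;\C^4)$. For both species, $x$ denotes the position, that is, the Fourier variable dual to the momentum, and $\check f$ denotes the wave function in that variable. We let $Q:=\dG(|x|)$ on $\gF_D$, and we let $\Qt$ be the sum of $Q$ and of $\dG(|x|)$ on $\gF_Z$.

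\subsubsection{The interaction Hamiltonian}
Let $\xi_i=(p_i,\gamma_i)$, $i=1,2$, be the variables of the neutrino and of the antineutrino, and let $\xi_3$ consist of $k$ and the polarization. Then
\[
H_I:=\int b_+^*(\xi_1)b_-^*(\xi_2)\big(F^{(1)}a(\xi_3)+F^{(2)}a^*(\xi_3)\big)\,d\xi_1d\xi_2d\xi_3+\mathrm{h.c.},
\]
with $F^{(l)}=h^{(l)}G^{(l)}$. The functions $G^{(l)}(\xi_1,\xi_2,\xi_3)$ are momentum cutoffs, and
\[
h^{(1)}:=\int_{\R^3} f_0(|x|)\,\overline{\psi}_+(\xi_1,x)\gamma^\mu(1-\gamma_5)\widetilde\psi_-(\xi_2,x)\frac{\varepsilon_\mu(\xi_3)}{\sqrt{2\omega(k)}}\,e^{ik\cdot x}dx .
\]
Here $\psi_+$ and $\widetilde\psi_-$ are the spherical waves of the massless Dirac operator, $\varepsilon_\mu$ are the polarization vectors, and $f_0$ is a spatial cutoff. The kernel $h^{(2)}$ is obtained by conjugating $\varepsilon_\mu e^{ik\cdot x}$.

\subsubsection{The total Hamiltonian}
We set $H:=H_0+gH_I$, with $g\ge0$, and $E:=\inf\sigma(H)$. Under Hypothesis \ref{H1} below and for $g$ small, $H$ is self-adjoint on $D(H_0)$ and $E$ is a simple eigenvalue \cite[Theorems 2.2 and 2.3]{BFG}. Let $\Psi$ be a normalized ground state and $\bar P:=1-|\Psi\ra\la\Psi|$. The wave operator is defined by
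\begin{equation}\label{eq:W}
Wc^*(f_1)\cdots c^*(f_n)\Omega:=\lim_{t\to+\infty}e^{it(H-E)}c^*(e^{-it\omega}f_1)\cdots c^*(e^{-it\omega}f_n)\Psi .
\end{equation}
As recalled in Section \ref{S3.1}, it is an isometry and $(H-E)W=WH_0$. It is defined on $\gF_D$ under Hypotheses \ref{H1} and \ref{H2}, and on $\cH$ if Hypothesis \ref{H3} also holds. The limit $t\to-\infty$ can be treated in the same way.

\subsection{Main results}

\begin{hypo}\label{H1}
$f_0\in C_0^\infty([0,\infty))$, and there is $\Lambda\ge2$ such that the $G^{(l)}$ are bounded and vanish unless $p_1,p_2,|k|\le\Lambda$.
\end{hypo}

\begin{hypo}\label{H2}
For some $r\in\{2,3,4\}$, the derivatives $\partial_{p_1}^{n_1}\partial_{p_2}^{n_2}G^{(l)}$ with $n_1+n_2\le r$ are uniformly bounded.
\end{hypo}

With $r=2$, these are the hypotheses of \cite{BFG}. They require no regularity in $k$. Above the boson mass we need the following one.

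\begin{hypo}\label{H3}
The polarization vectors are smooth in $k$, as is the case for the choice in \cite[Section 5.3]{We}. The derivatives $\partial_{p_1}^{n_1}\partial_{p_2}^{n_2}\partial_k^\alpha G^{(l)}$ with $n_1+n_2\le2$ and $|\alpha|\le2$ are uniformly bounded.
\end{hypo}

\begin{theo}[Asymptotic completeness]\label{thm:AC}
Assume Hypotheses \ref{H1} and \ref{H2}.

(i) For every $\varepsilon>0$ there is $g_0>0$ such that, for $g\le g_0$, $W$ maps $\Ran\one_{[0,m_Z-\varepsilon)}(H_0)$ onto $\Ran\one_{[0,m_Z-\varepsilon)}(H-E)$.

(ii) If Hypothesis \ref{H3} also holds, there is $g_0>0$ such that, for $g\le g_0$, $W$ is unitary on $\cH$. In particular, $H-E$ is unitarily equivalent to $H_0$. Moreover,
\begin{equation}\label{eq:relax}
\lim_{t\to\infty}\la\phi,e^{itH}Oe^{-itH}\phi\ra=\la\Psi,O\Psi\ra
\end{equation}
for every unit vector $\phi$ and every $O$ in the $C^*$-algebra generated by the fermion fields and the Weyl operators.
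\end{theo}

To state the decay estimates, we set
\[
\mathsf d_{\beta,s}(t):=
\begin{cases}
\la t\ra^{-3/2}\log(2+|t|)&\text{if }s=\beta=3/2,\\
\la t\ra^{-\min(s,\beta)}&\text{otherwise.}
\end{cases}
\]

\begin{theo}[Local decay below the boson mass]\label{thm:low}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $\beta:=\min(r-\frac12,3)$. For every $\varepsilon>0$ there is $g_0>0$ such that, for all $g\le g_0$, $\chi\in C_0^\infty((-\infty,m_Z-\varepsilon))$, $s>0$ and $t\in\R$,
\begin{equation}\label{eq:low}
\big\|\la Q\ra^{-s}e^{-itH}\chi(H)\bar P\la Q\ra^{-s}\big\|\le C_{s,\chi}\,\mathsf d_{\beta,s}(t).
\end{equation}
\end{theo}

\begin{theo}[Local decay at all energies]\label{thm:all}
Assume Hypotheses \ref{H1}--\ref{H3}. There is $g_0>0$ such that, for all $g\le g_0$, $s>0$ and $t\in\R$,
\begin{equation}\label{eq:all}
\big\|\la \Qt\ra^{-s}e^{-itH}\bar P\la \Qt\ra^{-s}\big\|\le C_s\,\mathsf d_{3/2,s}(t).
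\end{equation}
\end{theo}

The weight in \eqref{eq:all} has to involve the bosons, already for $g=0$. Inserting either estimate twice gives the same rate for the relaxation of localized states and observables, in the sense of \cite[Theorem 2.6]{BFG}.

\begin{theo}[Optimality]\label{thm:opt}
Let $s>0$.

(i) In Theorem \ref{thm:low}, let $\chi(0)\ne0$ and let $g$ be small enough, depending on $\chi$. For large $t$, the left side of \eqref{eq:low} is at least $ct^{-s}$, with $c>0$. If $r=4$, it is at least $ct^{-\min(s,3)}$.

(ii) In Theorem \ref{thm:all}, for $g$ small enough and $t$ large, the left side of \eqref{eq:all} is at least $c\,\mathsf d_{3/2,s}(t)$.
\end{theo}

The last result shows that Theorems \ref{thm:AC}(ii) and \ref{thm:all} fail without Hypothesis \ref{H3}, and also fail at large coupling.

\begin{prop}[Necessity of the hypotheses]\label{prop:counter}
Suppose that the polarization vectors are smooth and that $h^{(2)}\not\equiv0$.

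(i) There are cutoffs satisfying Hypotheses \ref{H1} and \ref{H2}, with $r=4$, for which $H$ has two linearly independent eigenvectors for every $g>0$.

(ii) There are cutoffs satisfying Hypotheses \ref{H1}--\ref{H3} for which the same is true for all large $g$.
\end{prop}

Two points are left open. As in \cite{BFG}, the constant $g_0$ in Theorem \ref{thm:low} depends on $\varepsilon$. Also, for $r=2,3$, we do not know whether $r-\frac12$ is the best exponent for large $s$.

We now compare these results with earlier work. The proof of \eqref{eq:BFG} combines Mourre estimates with the low-energy decomposition of Bony and Faupin \cite{BF}, who obtained the rate $t^{-s}$ for $s<2$ in non-relativistic QED. We keep from these two papers the idea of summing over dyadic energy scales. Alvarez and Faupin \cite{AF} proved asymptotic completeness for models of the decay of $W^\pm$. When the neutrinos are massless, their proof uses a conservation law which bounds the number of neutrinos by that of the massive leptons. No such law is available for $Z^0$. For the massless spin-boson model, asymptotic completeness is proven in \cite{DGK,FS}. We know of no earlier improvement of \eqref{eq:BFG}, and of no earlier completeness result for the present model.

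Our approach is closer to the algebraic scattering theory of Robinson \cite{Ro}. Botvich and Malyshev \cite{BM} proved that the M{\o}ller morphisms are invertible for small, bounded, local perturbations of a free Fermi gas, by summing the Dyson series uniformly in time; see also \cite{ABM,FMU,MB}. In place of that series we use an integral inequality for a single commutator, in the manner of Lieb and Robinson \cite{LR}.

Three difficulties remain. First, the boson field is unbounded. We arrange that it only acts on a fixed vector, where its moments can be controlled. Second, without Hypothesis \ref{H3} the boson propagator need not be integrable in time. Below the boson mass we therefore replace $H$, exactly, by a purely fermionic Hamiltonian. This step is related to the transformation of Schrieffer and Wolff \cite{SW} and uses smooth energy filters as in \cite{HW}. Third, commutator bounds have to be turned into sharp norm estimates. For this we write a localized state as a localized operator applied to $\Omega$, and we estimate the asymptotic particles contained in $\Omega$ by a pull-through formula for $H_0$.

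Below, every operator has a definite fermionic parity, and $[\cdot,\cdot]$ is the graded commutator. The constants in $\lesssim$ do not depend on $g$, which is assumed small enough except in Section \ref{S5}.

\section{Commutator estimates and asymptotic completeness}\label{S3}

\subsection{Elementary fields and asymptotic fields}\label{S3.1}
We treat two situations in parallel.

\emph{Case I.} Hypotheses \ref{H1} and \ref{H2} hold, $\beta=\min(r-\frac12,3)$, and $\varepsilon\in(0,m_Z)$ is fixed. Constants may depend on $\varepsilon$. We let $\cB$ be the set of $h\in\gh_Z$ supported in $|k|\le\Lambda$ with $\|h\|\le1$.

\emph{Case II.} Hypotheses \ref{H1}--\ref{H3} hold and $\beta=3/2$. In the definition of $\cB$ we also require $\|\check h\|_{L^1}\le1$.

Let $w(u):=\la u\ra^{-\beta}$, so that $w*w\lesssim w$. In Case II, stationary phase gives
\begin{equation}\label{eq:disp}
\|(e^{iu\omega}h)^{\vee}\|_{L^\infty}\lesssim w(u),\qquad h\in\cB .
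\end{equation}
Fix $\zeta\in C_0^\infty(\R;[0,1])$ equal to $1$ on $[0,\Lambda]$, and set
\[
f_{\gamma,u}(p):=\nu_\gamma e^{iup}p\,\zeta(p)e_\gamma .
\]
Here $\nu_\gamma$ is a fixed multiple of $2^{-j}$ such that $\|f_{\gamma,u}\|\le1$. Note that $\sum_\gamma\nu_\gamma<\infty$. The \emph{elementary fields with label} $u$ are the operators $b^\sharp(f_{\gamma,u})$ and $a^\sharp(e^{iu\omega}h)$, $h\in\cB$. Let $\tau_t(A):=e^{itH}Ae^{-itH}$, and let $\tau_t^0$ be the free evolution, which adds $t$ to the labels. For an operator $X$ we define
\[
\delta_X(u):=\sup\big\{\|[c,X]\| : c\text{ elementary with label }u\big\}.
\]
In Case I the supremum is over fermionic fields only. We write $\delta_f$ for $\delta_{c(f)}$, so that $\delta_{e^{-it\omega}f}(u)=\delta_f(u+t)$. Since $\int_0^\infty p^2\zeta^2e^{iup}dp=O(\la u\ra^{-3})$, and by \eqref{eq:disp},
\begin{equation}\label{eq:free}
\delta_c(v)\lesssim w(v-u)\quad\text{if $c$ is elementary with label $u$.}
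\end{equation}

The next lemma, proven in Appendix \ref{appA}, contains all that Sections \ref{S3} and \ref{S4} use about the interaction.

\begin{lem}\label{lem:dec}
There is a finite positive measure $\mu$ on a set of ``vertices'' such that
\[
H_I=\int c_1c_2c_3\,d\mu ,
\]
where $c_1,c_2$ are fermionic elementary fields with labels $u_1,u_2$, and $c_3$ is a bosonic elementary field with label $u_3=0$. For $i\ne j$, the image of $\mu$ under $u_i-u_j$ has a density $\lesssim w$.
\end{lem}

Let $O_i$ be the product $c_1c_2c_3$ with the factor $c_i$ omitted, and let $J:=O_3$. Let $\cN:=(N_Z+1)^{1/2}$ and $\cD:=\bigcap_nD(\cN^n)$. The operators $\mathrm{ad}^n_{H_0}(H_I)\cN^{-1}$ are bounded, so $D(H^n)=D(H_0^n)$ for all $n$. The operators $[H_I,\cN^j]\cN^{1-j}$ are bounded too. By induction on $j\ge0$ and duality,
\begin{equation}\label{eq:N}
\|\cN^je^{-itH}\cN^{-j}\|\le C_j\la t\ra^{|j|},\qquad j\in\mathbb Z .
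\end{equation}

A \emph{test function} is a one-particle vector $f$ with compact support in momentum and $\delta_f\in L^1$. In Case I we only consider fermionic ones. Test functions are dense. On $\cD$ and on $D(H)$,
\begin{align}
c_t^\sharp(f):=\tau_t\big(c^\sharp(e^{-it\omega}f)\big)&=c^\sharp(f)+ig\int_0^t\tau_s\big([H_I,c^\sharp(e^{-is\omega}f)]\big)ds,\label{eq:Duh}\\
[H_I,c^\sharp(f)]&=\sum_i\int\pm[c_i,c^\sharp(f)]\,O_i\,d\mu .\label{eq:comm}
\end{align}
The scalars $[c_i,c^\sharp(e^{-is\omega}f)]$ are bounded by $\delta_f(s+u_i)$. Hence the asymptotic fields $\tilde c^\sharp(f):=\lim_{t\to\infty}c_t^\sharp(f)$ exist on $D(H)$. For bosons the integral in \eqref{eq:Duh} converges in norm, so the Weyl operators converge as well.

The usual consequences follow \cite{HK,DG,AF}. The limits obey the canonical anticommutation relations and the Weyl relations, and $\tau_t(\tilde c(f))=\tilde c(e^{it\omega}f)$. They satisfy $\tilde c(f)\Psi=0$, because $c(e^{-it\omega}f)\Psi\to0$. Therefore \eqref{eq:W} defines an isometry with $Wc^\sharp(f)=\tilde c^\sharp(f)W$ and $(H-E)W=WH_0$. The projection $WW^*$ is even, and it commutes with $H$ and with the asymptotic fields.

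\subsection{Elimination of the bosons}\label{S3.2}
In this subsection and the next one we are in Case I. Let $P_0$ be the projection onto $\ker N_Z\simeq\gF_D$, and let $\Pi:=\one_{[0,m_Z-\varepsilon)}(H-E)$.

For $L\ge2$, let $\cA_L$ be the space of even operators $A$ on $\cH$ for which there is $M<\infty$ such that
\begin{align}
\|\cN^jA\cN^{-j}\|&\le M,\label{A0}\\
\|\cN^{j-1}[A,X]\cN^{-j}\|&\le M\int w\,\delta_X,\label{A1}\\
\int_\R\big\|\cN^{j-2}\big[[A,b^\sharp(e^{-isp}f)],X_s\big]\cN^{-j}\big\|\,ds&\le M\int\delta_f\,(w*\rho).\label{A2}
\end{align}
Each inequality is required whenever the exponents of $\cN$ in it are integers in $[-L,L]$. Here $X$ is any bounded operator on $\gF_D$, $f$ is any test function, $\rho\ge0$ is any bounded measurable function, and $(X_s)$ is any strongly measurable family of bounded operators on $\gF_D$ with $\delta_{X_s}(u)\le\rho(s+u)$.

The least $M$ is a complete norm, invariant under taking adjoints. Conjugation by $\cN^{\pm1}$ maps $\cA_{L+1}$ into $\cA_L$. Moreover $\cA_L$ is a Banach algebra, up to an equivalent norm, by Leibniz's rule. Indeed, the terms of \eqref{A2} in which the two commutators fall on different factors are bounded, thanks to \eqref{A1}, by a multiple of
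\begin{equation}\label{eq:cross}
\int(w*\delta_f)(s)\,(w*\rho)(s)\,ds\lesssim\int\delta_f\,(w*\rho).
\end{equation}

\begin{lem}\label{lem:U}
For every $L$, the operators $\tau_t^0(H_I)\cN^{-1}$ and $U(t):=e^{itH_0}e^{-itH}$ belong to $\cA_L$, with norms polynomially bounded in $t$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dec},
\begin{equation}\label{eq:J1}
\int\|[\tau_t^0(J),X]\|\,d\mu\lesssim\int w(u-t)\delta_X(u)\,du\lesssim\la t\ra^\beta\int w\,\delta_X .
\end{equation}
Next, the norm of $[[\tau_t^0(J),b^\sharp(e^{-isp}f)],X_s]$ is at most the sum of the two products $\delta_f(s+t+u_i)\rho(s+t+u_j)$, $\{i,j\}=\{1,2\}$. Hence
\begin{equation}\label{eq:J2}
\iint\big\|\big[[\tau_t^0(J),b^\sharp(e^{-isp}f)],X_s\big]\big\|\,d\mu\,ds\lesssim\int\delta_f\,(w*\rho).
\end{equation}
This proves the first assertion. Let $U(t,t'):=U(t)U(t')^*$. Then \eqref{A0} for $U(t,t')$ follows from \eqref{eq:N}, and \eqref{A1} follows from
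\[
[U(t,t'),X]=-ig\int_{t'}^tU(t,t'')\,[\tau_{t''}^0(H_I),X]\,U(t'',t')\,dt'' .
\]
For \eqref{A2}, take $X=b^\sharp(e^{-isp}f)$ in this identity and commute with $X_s$. If the new commutator falls on the middle factor, use \eqref{eq:J2}. Otherwise use \eqref{A1} and \eqref{eq:cross}.
\end{proof}

\begin{prop}\label{prop:red}
There is an isometry $\cT:\gF_D\to\cH$, extended by $\cT=\cT P_0$, with the following properties.

(i) $\|\cT-P_0\|_{\cA_3}\lesssim g$.

(ii) $H':=\cT^*H\cT=H_D+V$ on $\gF_D$, where $V=V^*$ and $\|V\|_{\cA_2}\lesssim g$.

(iii) $\chi(H)=\cT\chi(H')\cT^*$ for every bounded Borel function $\chi$ which vanishes on $[E+m_Z-\varepsilon,\infty)$.
\end{prop}

\begin{proof}
Let $\theta$ be a Schwartz function with $\int\theta=1$ and with Fourier transform supported in $(-\varepsilon,\varepsilon)$. Let $\vartheta(t):=\one_{t>0}-\int_{-\infty}^t\theta$. This function decays rapidly, and
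\begin{equation}\label{eq:theta}
\int\vartheta(t)e^{it\nu}dt=i/\nu,\qquad\nu\ge\varepsilon .
\end{equation}
Let $h'\in\gh_Z$. Since $H+\omega\ge E+m_Z$, the function $t\mapsto a_t(h')\Pi$ contains only frequencies $\ge\varepsilon$. Hence $\int\theta(t)a_t(h')\Pi\,dt=0$, and \eqref{eq:Duh} gives
\begin{equation}\label{eq:pull}
a(h')\Pi=ig\int dt\,\vartheta(t)\int^+\la h',e^{it\omega}h\ra\,\tau_t(J)\Pi\,d\mu .
\end{equation}
Here $\int^+$ runs over the vertices with $c_3=a^*(h)$. Multiply by $a^*(h')$, sum over an orthonormal basis, and divide by $N_Z$. We obtain $(1-P_0)\Pi=gK\Pi$, where
\[
K:=i\int dt\,\vartheta(t)\int^+B(t)\tau_t(J)\,d\mu,\qquad B(t):=N_Z^{-1}a^*(e^{it\omega}h).
\]
An integration by parts in $t$ gives, on $\bigcap_nD(H^n)$,
\[
[H_0,K]=\int^+\Big(-B(0)J+\int\theta(t)B(t)\tau_t(J)\,dt-ig\int\vartheta(t)B(t)[H_I,\tau_t(J)]\,dt\Big)d\mu .
\]
Now $\tau_t(J)=U(t)^*\tau_t^0(J)U(t)$. The operator $B(t)\cN$ commutes with all fermionic operators and is uniformly bounded in every $\cA_L$. Apply Leibniz's rule under the integrals, with Lemma \ref{lem:U} and \eqref{eq:cross}--\eqref{eq:J2}. It shows that $K$ and $[H_0,K]$ are bounded in $\cA_3$, uniformly in $g$.

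The operators $A\in\cA_3$ which preserve $D(H_0)$ and satisfy $[H_0,A]\in\cA_3$ form a Banach $*$-algebra. In this algebra we define, by power series,
\[
\cT_0:=(1-gK)^{-1}P_0,\qquad\cT:=\cT_0\,(\cT_0^*\cT_0+1-P_0)^{-1/2}.
\]
Then $\cT^*\cT=P_0$, and both $\cT-P_0$ and $[H_0,\cT]$ are $O(g)$ in $\cA_3$. Since $\cT=\cT\cN^{-1}$, we have (ii) with
\[
V=\cT^*[H_0,\cT]+g\,\cT^*(H_I\cN^{-1})(\cN\cT\cN^{-1}).
\]

Finally, $(1-gK)\Pi=P_0\Pi$, so $\Ran\Pi\subset\Ran\cT_0=\Ran\cT$. Thus $\cT^*$ is isometric on $\Ran\Pi$ and intertwines $H$ with $H'$ there. If $y\in D(H_D)$ is orthogonal to $\cT^*\Ran\Pi$, then $\cT y\perp\Ran\Pi$, and so $\la y,H'y\ra\ge(E+m_Z-\varepsilon)\|y\|^2$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:AC}(i)}\label{S3.3}
The operator $H'$ has the unique ground state $\cT^*\Psi$. In this subsection $\tau_t$, $b_t^\sharp$ and $\tilde b^\sharp$ refer to $H'$. Since $V=P_0VP_0$, it satisfies \eqref{A1} and \eqref{A2} with no weights and with $M\lesssim g$. In particular
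\[
\|[V,b^\sharp(e^{-isp}f)]\|\lesssim g\,(w*\delta_f)(s).
\]
So the asymptotic fields exist in norm and define a wave operator $W'$ on $\gF_D$.

\begin{prop}\label{prop:I}
For every bounded $X$ on $\gF_D$ and every test function $f$,
\[
\|[\tilde b^\sharp(f)-b^\sharp(f),X]\|\lesssim g\int\delta_f\,(w*\delta_X).
\]
Moreover, $W'$ is unitary.
\end{prop}

\begin{proof}
Let $X_s:=\tau_{-s}(X)$ for $s\ge0$, and $X_s:=0$ for $s<0$. Let
\[
\rho(v):=\sup_{s\ge0}\delta_{X_s}(v-s)=\sup_{s\ge0,\gamma,\sharp}\|[b_s^\sharp(f_{\gamma,v}),X]\|\le2\|X\| .
\]
By Duhamel's formula and \eqref{A2}, for $0\le t\le\infty$,
\begin{equation}\label{eq:Volt}
\|[b_t^\sharp(f)-b^\sharp(f),X]\|\le\int\big\|\big[[V,b^\sharp(e^{-isp}f)],X_s\big]\big\|\,ds\lesssim g\int\delta_f\,(w*\rho).
\end{equation}
Taking $f=f_{\gamma,v}$ and using \eqref{eq:free}, we get $\rho\le\delta_X+Cg\,w*\rho$. Convolving with $w$ gives $w*\rho\le2\,w*\delta_X$ for small $g$. This proves the estimate.

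Now let $X:=W'W'^*$, which commutes with every $\tilde b^\sharp(f)$. The estimate with $f=f_{\gamma,v}$ gives $\sup\delta_X\le Cg\sup\delta_X$, so $\delta_X=0$. Applying it again, we find that $X$ commutes with every $b^\sharp(f)$. The Fock representation is irreducible, hence $X=1$.
\end{proof}

By Proposition \ref{prop:red}(iii), $\cT W'$ maps $\Ran\one_{[0,m_Z-\varepsilon)}(H_D)$ onto $\Ran\Pi$. The first space is spanned by the vectors $\phi=b^*(f_1)\cdots b^*(f_n)\Omega$ that it contains. For such a vector, as $t\to\infty$,
\[
e^{-it(H-E)}\cT W'\phi=\cT\,b^*(e^{-itp}f_1)\cdots b^*(e^{-itp}f_n)\cT^*\Psi+o(1).
\]
By \eqref{A1}, $[\cT,b^*(e^{-itp}f_i)]\to0$ in norm, and $\cT\cT^*\Psi=\Psi$. Hence $\cT W'\phi=W\phi$. This proves Theorem \ref{thm:AC}(i).\qed

\subsection{Proof of Theorem \ref{thm:AC}(ii)}
We turn to Case II. A function $\rho\ge0$ is called \emph{slowly varying} if it is bounded and $\rho(u)\le8\rho(u')$ whenever $|u-u'|\le1$. The convolution of $w$ with a finite positive measure is an example. For such a function, $\rho\lesssim w*\rho$.

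\begin{prop}\label{prop:II}
Let $X$ be bounded, with $X\cD\subset\cD$ and $\delta_X\le\rho$, where $\rho$ is slowly varying. Let $\Xi$ be a vector with finitely many bosons. Then, for every vertex and all $t\ge0$,
\begin{equation}\label{eq:II}
\|[\tau_t(O_i),X]\Xi\|\le C_\Xi\sum_{j\ne i}(w*\rho)(t+u_j).
\end{equation}
The same bound holds for $X=H_I$, $\Xi=\Omega$ and $\rho=w$.
\end{prop}

\begin{proof}
Write $O_i=cc'$. The left factor is a fermion field of norm at most $1$, and
\begin{equation}\label{eq:Leib}
[\tau_s(cc'),X]=\pm[\tau_s(c),X]\,\tau_s(c')+\tau_s(c)\,[\tau_s(c'),X].
\end{equation}
So a boson field outside the commutator always stands to its right. Let $c$ now be any elementary field with label $u$, and let $y\in\cD$. By \eqref{eq:free}, \eqref{eq:Duh}, \eqref{eq:comm} and \eqref{eq:Leib},
\begin{multline}\label{eq:chain}
\|[\tau_t(c),X]y\|\le\rho(t+u)\|y\|\\
+Cg\sum_{i\ne j}\int_0^t\!ds\int d\mu\;w(t+u-s-u_i)\,\big\|[\tau_s(c_j),X]\,\tau_s(B)y\big\|,
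\end{multline}
where $B$ is either $1$ or one of the fields of the vertex.

Start from $y=\tau_t(B_0)\Xi$, where $B_0$ is $1$ or a field of the initial vertex, and iterate. The term of order $n$ is a sum over $6^n$ choices of pairs $(i_l,j_l)$. Each summand is $(Cg)^n$ times the integral, over $n$ vertices and over $t\ge t_1\ge\dots\ge t_n\ge0$, of
\[
\Theta\;\big\|\tau_{t_n}(B_n)\cdots\tau_{t_1}(B_1)\tau_t(B_0)\Xi\big\|,\qquad
\Theta:=\rho(v_n)\prod_{l=1}^nw(v_{l-1}-t_l-u^l_{i_l}).
\]
Here $u^l$ denotes the labels of the $l$-th vertex, $v_0:=t+u$ and $v_l:=t_l+u^l_{j_l}$.

Let $n_q$ be the number of the times $t_1,\dots,t_n$ in $[q,q+1)$. By Lemma \ref{lem:mom}, the norm above is at most $C_\Xi C^n\prod_qn_q!$. In each unit cube of $\R^n$, the ordered region has volume at most $1/\prod_qn_q!$, and $\Theta$ varies by a factor at most $C^n$. The time integral is therefore at most $C_\Xi C^n\int_{\R^n}\Theta$. Take the $v_l$ as variables and integrate over the vertices with Lemma \ref{lem:dec}. The term of order $n\ge1$ is then bounded by
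\[
C_\Xi(Cg)^n(w^{*n}*\rho)(t+u)\le C_\Xi(C'g)^n(w*\rho)(t+u).
\]

The commutators $[\tau_s(c),X]$ are uniformly bounded, since for bosons $\tau_s(c)-\tau_s^0(c)$ is uniformly bounded. The remainder after $n$ steps is thus estimated in the same way, with a constant in place of $\rho$, and it tends to $0$. Summing over $n$ and using \eqref{eq:Leib} gives \eqref{eq:II}.

For $h\in\cB$ and $S:=a(h)+a^*(h)$, the bounded operators $(e^{i\eta S}-1)/(i\eta)$ satisfy $\delta\lesssim w$ uniformly in $\eta$, and they tend to $S$ on $\cD$ as $\eta\to0$. Hence \eqref{eq:II} holds for $X=a^\sharp(h)$, with $\rho=w$. For a second vertex $J'c_3'$, write
\[
[A,J'c_3']\Omega=[A,J']\,c_3'\Omega+J'[A,c_3']\Omega,\qquad A=\tau_t(O_i).
\]
We have $\delta_{J'}\lesssim w(\cdot-u_1')+w(\cdot-u_2')$, and the $\mu$-integral of the right side is $\lesssim w$. This proves the last assertion.
\end{proof}

We can now prove that $W$ is unitary. Let $X:=WW^*$. It commutes with $H$ and with the asymptotic fields. For an elementary field $c=c^\sharp(f)$ we have, on $D(H)$,
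\begin{equation}\label{eq:YF}
\tau_t(c)=\tilde c^\sharp(e^{it\omega}f)-ig\int_t^\infty\tau_s\big([H_I,\tau^0_{t-s}(c)]\big)ds .
\end{equation}
In particular the commutators $[\tau_t(c),X]$ are uniformly bounded, for bosons as well as for fermions. For $y\in\bigcap_nD(H^n)$, we get \eqref{eq:chain} with $\rho=0$ and with $\int_t^\infty$ in place of $\int_0^t$. Iterate as before, starting from $t=0$ and from such a vector $\Xi$ with finitely many bosons. The times are again monotone, so Lemma \ref{lem:mom} applies. Only the remainder is left, and it is at most $C_\Xi(Cg)^n$.

Hence $X$ commutes with all elementary fields. Formula \eqref{eq:YF} holds for every test function, so by \eqref{eq:comm} $X$ commutes with every $c^\sharp(f)$. By irreducibility, $X=1$.

It remains to prove \eqref{eq:relax}. Let $A$ and $O$ be monomials in the fermion fields and Weyl operators, built with test functions. Then $\tau_t\tau_{-t}^0(A)\to\tilde A:=WAW^*$ strongly, and likewise for the adjoints. Also $[O,\tau_{-t}^0(A)]\to0$ in norm. For $\phi\in\cH$ we deduce that
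\[
\la\phi,\tau_t(O)\tilde A\Psi\ra=\pm\la\tilde A^*\phi,e^{it(H-E)}O\Psi\ra+o(1)\longrightarrow\pm\la\phi,\tilde A\Psi\ra\la\Psi,O\Psi\ra ,
\]
because $H$ is absolutely continuous on $\Psi^\perp$. The sign is $+$ unless $O$ is odd, and in that case $\la\Psi,O\Psi\ra=0$. The vectors $\tilde A\Psi$ are total, so \eqref{eq:relax} follows.\qed

\section{Local decay}\label{S4}

We treat the two cases together, by setting
\[
(\cH',H',H_0',Y,Q'):=
\begin{cases}
(\gF_D,\,H_D+V,\,H_D,\,\cT^*,\,Q)&\text{in Case I},\\
(\cH,\,H,\,H_0,\,1,\,\Qt)&\text{in Case II}.
\end{cases}
\]
The asymptotic fields now refer to $H'$. We write $\bar P'$ for the projection onto the orthogonal complement of its ground state, and $\tilde N$ for the total number of asymptotic particles. The wave operator of $H'$ is unitary in both cases. We shall use two further properties:
\begin{align}
\|[\tilde b(f)-b(f),X]\Omega\|&\lesssim g\int\delta_f\,(w*\rho),\label{P1}\\
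\|H_0'\tilde b(f)\Omega+\tilde b(pf)\Omega\|&\lesssim g\int\delta_f\,w .\label{P2}
\end{align}
Here $f\in C_0^\infty((0,\infty))e_\gamma$. The operator $X$ on $\cH'$ is bounded, preserves $\cD$, and satisfies $\delta_X\le\rho$ with $\rho$ slowly varying.

In Case I, \eqref{P1} is Proposition \ref{prop:I}. In Case II, it follows from \eqref{eq:Duh}, \eqref{eq:comm}, \eqref{eq:II} and Lemma \ref{lem:dec}. To prove \eqref{P2}, let $V':=H'-H_0'$. Then
\[
[H',c_t(f)]=-c_t(\omega f)+\tau_t\big([V',c(e^{-it\omega}f)]\big).
\]
Apply this to $\Omega$ and use $H'\Omega=V'\Omega$. Since $H_0'$ is closed, we obtain in the limit
\begin{equation}\label{eq:pull0}
H_0'\tilde c(f)\Omega+\tilde c(\omega f)\Omega=\lim_{t\to\infty}[c_t(f),V']\Omega .
\end{equation}
In Case I, $\delta_V\lesssim gw$ by \eqref{A1}, and Proposition \ref{prop:I} applies with $X=V$. In Case II, the last assertion of Proposition \ref{prop:II} applies. This gives \eqref{P2}.

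\subsection{Dyadic decomposition}
Fix $0\le\varphi\in C_0^\infty((1/2,2))$ with $\sum_{\sigma\in2^{\mathbb Z}}\varphi(p/\sigma)^2=1$ for $p>0$. Let $\hat\varphi(u):=\int e^{-iup}\varphi(p)dp$. Choose $\sigma_0\ge1$ such that $\zeta=0$ on $[\sigma_0/2,\infty)$. Set
\[
z_\sigma(u):=\sigma\la\sigma u\ra^{-4},\qquad w_\sigma(u):=\sigma w(\sigma u),\qquad\ell_\sigma:=z_\sigma+\sigma^{\beta-2}w_\sigma .
\]
For $\sigma\le\sigma_0$ we have
\begin{equation}\label{eq:tail}
w\,\one_{|u|>1/\sigma}\lesssim\sigma^{\beta-1}w_\sigma,\qquad z_\sigma*w\lesssim\ell_\sigma,\qquad z_\sigma*\ell_\sigma\lesssim\ell_\sigma .
\end{equation}
Furthermore $\ell_\sigma*\ell_\sigma\lesssim z_\sigma+(\sigma^{\beta-2}+\sigma^{2\beta-4})w_\sigma$ and $w_\sigma\lesssim\sigma^{1-\beta}w$. Since $1<\beta\le3$, it follows that
\begin{equation}\label{eq:sums}
\sum_{\sigma\in2^{\mathbb Z}}\sigma^2z_\sigma(u)\lesssim|u|^{-3},\qquad\sum_{\sigma\in2^{\mathbb Z},\,\sigma\le\sigma_0}\sigma^2\,\ell_\sigma*\ell_\sigma\lesssim w .
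\end{equation}

For an antilinear map $\Phi:\gh_D\to\cH'$, defined at least on the functions below, let
\[
\Phi_\sigma(u):=\sum_\gamma e_\gamma\otimes\Phi\big(e^{iup}p^{-1}\varphi(p/\sigma)e_\gamma\big)\in\mathfrak k\otimes\cH' .
\]
When $\Phi_\sigma\in L^2$ for all $\sigma$, Plancherel's theorem identifies $\Phi$ with a function $\Phi(p)\in\mathfrak k\otimes\cH'$. Then $\Phi_\sigma$ is the Fourier transform of $p^{-1}\varphi(p/\sigma)\Phi(p)$. Let $\tilde\varphi\in C_0^\infty((0,\infty))$ equal $1$ on the support of $\varphi$. The Fourier transform of $p^2\tilde\varphi(p/\sigma)$ is $O(\sigma^2z_\sigma)$. Hence, if $\|M\|\le1$, $\|\Phi_\sigma\|\le A_\sigma$ and $\|\Phi_\sigma'\|\le A_\sigma'$ with even majorants, then
\begin{equation}\label{eq:bil}
\Big|\int_0^\infty e^{-itp}\la\Phi'(p),M\Phi(p)\ra\,dp\Big|\lesssim\sum_{\sigma\in2^{\mathbb Z}}\sigma^2(z_\sigma*A_\sigma*A_\sigma')(t).
\end{equation}
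Finally, since $\sum_\gamma\nu_\gamma^2<\infty$,
\begin{equation}\label{eq:reg}
\|\Phi(f)\|\le\int\delta_f\,\rho\ \text{ for all }f\quad\Longrightarrow\quad\|\Phi_\sigma\|\lesssim\one_{\sigma\le\sigma_0}\,z_\sigma*\rho .
\end{equation}

\subsection{Asymptotic fermions in the vacuum}

\begin{lem}\label{lem:vac}
The map $\Phi^\Omega(f):=\tilde b(f)\Omega$ satisfies $\|\Phi^\Omega_\sigma(u)\|\lesssim g\,\one_{\sigma\le\sigma_0}\ell_\sigma(u)$.
\end{lem}

\begin{proof}
Let $v(f)$ be the vector in \eqref{P2}. Since $\Omega\in D(H')$ and the wave operator is unitary, $\Phi^\Omega(p)$ is locally square integrable on $(0,\infty)$, and $\Phi^\Omega(p)=(H_0'+p)^{-1}v(p)$. The $n$-th derivative in $p$ of $\tilde\varphi(p/\sigma)(H_0'+\sigma)(H_0'+p)^{-1}$ has norm $O(\sigma^{-n})$. Therefore
\begin{equation}\label{eq:v1}
\|\Phi^\Omega_\sigma\|\lesssim z_\sigma*\|(H_0'+\sigma)^{-1}v_\sigma\| .
\end{equation}
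For $\sigma>1$ the lemma follows from \eqref{eq:reg}. For $\sigma\le1$ we must avoid the loss of a factor $\sigma^{-1}$. Let $\kappa:=\min(1,\beta-1)\in\{\frac12,1\}$. Since $\beta\neq2$,
\[
\int\min(1,\sigma|u|)\,w(u)\,du\lesssim\sigma^\kappa .
\]

\emph{The value of $v(p)/p$ at $p=0$.} For real $\sigma\in(0,1]$, let $y_\sigma:=v_\sigma(0)/(\sigma\hat\varphi(0))$. Recall that $\zeta=1$ on $[0,2]$. For $\sigma'\le\sigma$, \eqref{P2} gives
\[
\|y_\sigma-y_{\sigma'}\|\lesssim g\int|\hat\varphi(\sigma u)-\hat\varphi(\sigma'u)|\,w(u)\,du\lesssim g\sigma^\kappa .
\]
So $y_\sigma$ has a limit $y_0$, with $\|y_0\|\lesssim g$ and $\|y_\sigma-y_0\|\lesssim g\sigma^\kappa$. In the same way,
\begin{align}
\|v_\sigma(u)-\sigma\hat\varphi(\sigma u)y_0\|&\lesssim g\sigma\int|\hat\varphi(\sigma(u-u'))-\hat\varphi(\sigma u)|\,w(u')\,du'\notag\\
&\lesssim g\big(\sigma^\kappa z_\sigma(u)+\sigma^{\beta-1}w_\sigma(u)\big)\lesssim g\sigma\ell_\sigma(u).\label{eq:v2}
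\end{align}
In the second line we have split the integral at $|u'|=1/\sigma$ and used \eqref{eq:tail}.

\emph{The low-energy part of $y_0$.} Let $0<\eta\le1$ and $E_\eta:=\one_{[0,\eta]}(H_0')$, and let $f$ be in the channel $\gamma$. The vector $\tilde b(f)\Omega$ is odd, so it contains at least one fermion. Set $f'_{\gamma',u}:=e^{iup}\zeta(p/\eta)e_{\gamma'}$. By Plancherel's theorem,
\[
\|E_\eta\tilde b(f)\Omega\|^2\le\big\|\dG(\zeta(p/\eta)^2)^{1/2}\tilde b(f)\Omega\big\|^2=\frac1{2\pi}\sum_{\gamma'}\int\|b(f'_{\gamma',u})\tilde b(f)\Omega\|^2du .
\]
With $X=b(f'_{\gamma',u})$, the last vector equals $[\tilde b(f)-b(f),X]\Omega$. Moreover
\[
\delta_X(u')\lesssim\nu_{\gamma'}\,\eta^2\la\eta(u'-u)\ra^{-2},
\]
and the right side is slowly varying, with integral $O(\nu_{\gamma'}\eta)$. Thus \eqref{P1} and Young's inequality give
\[
\|E_\eta\tilde b(f)\Omega\|\lesssim g\eta\,\|\delta_f\|_{L^2}\lesssim g\eta\,\nu_\gamma\|pf\| .
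\]
The $\gamma$-component of $y_\sigma$ is $H_0'\tilde b(f)\Omega+\tilde b(pf)\Omega$ for a function $f$ with $\|pf\|\lesssim\sigma^{-1/2}$ and $\|p^2f\|\lesssim\sigma^{1/2}$. Hence $\|E_\eta y_\sigma\|\lesssim g\eta^2\sigma^{-1/2}$ for $\sigma\le\eta$. Choosing $\sigma=\eta^{4/3}$, we find $\|E_\eta y_0\|\lesssim g\eta^{4\kappa/3}$. Summation over dyadic $\eta$ yields, for both values of $\kappa$,
\begin{equation}\label{eq:v3}
\|(H_0'+\sigma)^{-1}y_0\|\lesssim g\sigma^{\kappa-1},\qquad0<\sigma\le1 .
\end{equation}
Since $\sigma^{\kappa-1}z_\sigma\lesssim\ell_\sigma$, the lemma follows from \eqref{eq:v1}--\eqref{eq:v3}.
\end{proof}

\subsection{Localized states}
Let $T(t):=Y^*\bar P'e^{-itH'}Y$ and $M_t:=e^{-itH'}(\tilde N+1)^{-1}$. For $\phi\in\cH$, we regard $f\mapsto c(f)\phi$ as an element $c(\cdot)\phi$ of the tensor product of the one-particle space with $\cH$. Sums over $c$ run over $b$ in Case I, and over $a$ and $b$ in Case II.

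\begin{prop}\label{prop:loc}
Let $R,R'\ge1$ and $|t|\ge4(R+R')$. Let $\phi\in\Ran\one_{[0,R]}(Q')$ and $\phi'\in\Ran\one_{[0,R']}(Q')$ be unit vectors with finitely many particles, and set
\[
S(t):=\sum_c\big\la Yc(\cdot)\phi',(e^{-it\omega}\otimes M_t)\,Yc(\cdot)\phi\big\ra .
\]
Then
\[
|S(t)|\lesssim(RR')^{3/2}|t|^{-\beta},\qquad|\la\phi',T(t)\phi\ra-S(t)|\lesssim g(RR')^{3/2}|t|^{-\beta}.
\]
\end{prop}

\begin{proof}
In Fock space, $(1-|\Omega\ra\la\Omega|)e^{-itH_0}=\sum_c\int c^*(\xi)e^{-it\omega}e^{-itH_0}(N+1)^{-1}c(\xi)\,d\xi$, where $N$ is the total number operator. By asymptotic completeness, it follows that
\begin{equation}\label{eq:rep}
\la\phi',T(t)\phi\ra=\sum_c\big\la\tilde c(\cdot)Y\phi',(e^{-it\omega}\otimes M_t)\,\tilde c(\cdot)Y\phi\big\ra .
\end{equation}
The bounds below show in particular that the vectors on the right have finite norm. We may assume that $\phi$ and $\phi'$ have definite parity.

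\emph{A localized operator.} Split the one-particle spaces into an inner part, made of the functions supported in $|x|\le R$, and its orthogonal complement. In Case I, all of $\gh_Z$ is put in the inner part. Then $\cH$ is the graded tensor product of an inner and an outer Fock space, and $\phi$ lies in the inner one. Define
\[
X_\phi:=|\phi\ra\la\Omega|\otimes1,\qquad X:=YX_\phi|_{\cH'} .
\]
Then $\|X\|\le1$, $X$ preserves $\cD$, and $X\Omega=Y\phi$. Hence
\begin{equation}\label{eq:four}
\tilde c(f)Y\phi=Yc(f)\phi+[c(f),Y]\phi+[\tilde c(f)-c(f),X]\Omega\pm X\tilde c(f)\Omega .
\end{equation}

In the position representation, $c(x)\phi$ is supported in $|x|\le R$, and
\begin{equation}\label{eq:L1}
\int|x|\,\|c(x)\phi\|^2dx\le R,\qquad\text{whence}\qquad\int\|c(x)\phi\|\,dx\lesssim R^{3/2}.
\end{equation}
We have $\|[b^\sharp(f),X_\phi]\|\le2\|\one_{|x|\le R}f\|$. Integrating first in the radial variable gives $|\check f_{\gamma,u}(x)|\lesssim\la u\ra^{-3}$ for $|u|\ge2|x|$. In Case II, \eqref{eq:L1} gives
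\[
\|[a^\sharp(h),X_\phi]\|\le\|a(h)\phi\|+\|\one_{|x|\le R}h\|\lesssim R^{3/2}\|\check h\|_{L^\infty}.
\]
In Case I, \eqref{A1} gives $\|[b^\sharp(f),Y]\|\lesssim g\int\delta_f\,w$. With \eqref{eq:disp}, these bounds show that
\begin{equation}\label{eq:dX}
\delta_X\lesssim R^{3/2}w+\one_{[-2R,2R]}\lesssim w*\lambda .
\end{equation}
Here $\lambda$ denotes an even positive measure supported in $[-2R,2R]$, of mass $\lesssim R^{3/2}$, which contains the Dirac mass at $0$.

\emph{Fermions.} Let $\Phi^0:=b(\cdot)\phi$. For $\theta\in S^2$,
\[
\Phi^0_\sigma(u)(\theta)=(2\pi)^{-3/2}\int\sigma\hat\varphi(\sigma(u+\theta\cdot x))\,b(x)\phi\,dx .
\]
Let $I(v,\theta)$ be the integral of $\|b(x)\phi\|$ over the plane $\theta\cdot x=-v$. It vanishes for $|v|>R$. The integral of $|x|^{-1}\one_{|x|\le R}$ over any plane is at most $2\pi R$. By the Cauchy--Schwarz inequality and \eqref{eq:L1}, $\int I(v,\theta)^2dv\le2\pi R^2$. So $\|I(v,\cdot)\|_{L^2(S^2)}\,dv$ has mass $\lesssim R^{3/2}$. After adding this measure and its reflection to $\lambda$, we have
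\[
\|\Phi^0_\sigma\|\lesssim z_\sigma*\lambda\quad\text{for all }\sigma .
\]
For the last three terms of \eqref{eq:four}, the corresponding quantity is $\lesssim g\one_{\sigma\le\sigma_0}\ell_\sigma*\lambda$. This follows from \eqref{P1}, \eqref{eq:tail}, \eqref{eq:reg}, \eqref{eq:dX} and Lemma \ref{lem:vac}.

The same estimates hold for $\phi'$, with a measure $\lambda'$. The measure $\lambda*\lambda'$ is supported in $[-|t|/2,|t|/2]$ and has mass $\lesssim(RR')^{3/2}$. By \eqref{eq:sums} and \eqref{eq:bil}, the fermionic part of $S(t)$ is $\lesssim(RR')^{3/2}|t|^{-3}$. The other fermionic terms of \eqref{eq:rep} are $\lesssim g(RR')^{3/2}w(t)$.

\emph{Bosons (Case II).} Now $Y=1$ and $\delta_X\lesssim R^{3/2}w$. By \eqref{eq:Duh}, the third term of \eqref{eq:four} is
\begin{equation}\label{eq:bos}
-ig\int_0^\infty du\int^+e^{iu\omega}h\otimes[\tau_u(J),X]\Omega\,d\mu ,
\end{equation}
and $\int\|[\tau_u(J),X]\Omega\|\,d\mu\lesssim R^{3/2}w(u)$ by \eqref{eq:II}. By \eqref{eq:pull0}, the vector $v:=(H_0+\omega)\tilde a(\cdot)\Omega$ is the sum of $g\int^+h\otimes J\Omega\,d\mu$ and of \eqref{eq:bos} with $X=gH_I$. Choose $\vartheta$ such that \eqref{eq:theta} holds for $\nu\ge m_Z$. Then
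\begin{equation}\label{eq:aO}
\tilde a(\cdot)\Omega=-i\int\vartheta(u)\,e^{iu(H_0+\omega)}v\,du .
\end{equation}
Consequently the last two terms of \eqref{eq:four} are superpositions of vectors $e^{iu\omega}h\otimes y$, with $h\in\cB$ and $\|y\|\le1$, against a measure whose density in $u$ is $\lesssim gR^{3/2}w(u)$. By \eqref{eq:disp}, \eqref{eq:L1} and $w*w\lesssim w$, every term of \eqref{eq:rep} which involves one of them is $\lesssim g(RR')^{3/2}w(t)$.

Finally, for $t\ge1$ and $|x|\le t/2$, the convolution kernel of $e^{-it\omega}$ is given by the classical Hankel function asymptotics
\begin{equation}\label{eq:KG}
c_0\,t\,(t^2-x^2)^{-5/4}e^{-im_Z\sqrt{t^2-x^2}}\big(1+O(t^{-1})\big),\qquad c_0\ne0,
\end{equation}
and by the complex conjugate for negative times. With \eqref{eq:L1}, the bosonic part of $S(t)$ is $\lesssim(RR')^{3/2}|t|^{-3/2}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:low} and \ref{thm:all}}
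Let $\pi_0:=\one_{[0,1]}(Q')$ and $\pi_j:=\one_{(2^{j-1},2^j]}(Q')$ for $j\ge1$. Let $|t|\ge1$. Proposition \ref{prop:loc} and $\|T(t)\|\le1$ imply
\[
\|\pi_jT(t)\pi_{j'}\|\lesssim\min\big(1,(2^{j+j'}/|t|)^\beta\big).
\]
Indeed, if $|t|<4(2^j+2^{j'})$, then $2^{j+j'}\ge|t|/8$. By Schur's test,
\[
\|\la Q'\ra^{-s}T(t)\la Q'\ra^{-s}\|\lesssim\sum_{n\ge0}2^{-sn}\min\big(1,(2^n/|t|)^\beta\big).
\]
This is $\lesssim\mathsf d_{\beta,s}(t)$ unless $s=\beta>3/2$. In that case, the part where $Q'>|t|/16$ on either side is $O(|t|^{-s})$. By Proposition \ref{prop:loc}, the rest is
\[
\lesssim|t|^{-\beta}\sum_{j,j'}2^{(3/2-s)(j+j')}\lesssim|t|^{-\beta}.
\]

In Case II this is Theorem \ref{thm:all}. For Theorem \ref{thm:low}, we use Case I with $\varepsilon/2$ in place of $\varepsilon$. Since $|E|\lesssim g$, Proposition \ref{prop:red}(iii) applies to $\chi$. Writing $\chi(e)=\int\check\chi(u)e^{iue}du$, we obtain
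\begin{equation}\label{eq:chi}
e^{-itH}\chi(H)\bar P=\int\check\chi(u)\,T(t-u)\,du .
\end{equation}
As $\check\chi$ decays rapidly, \eqref{eq:low} follows.\qed

\subsection{Proof of Theorem \ref{thm:opt}}
In Case II we put $\chi=1$.

\emph{The bound $t^{-s}$.} For small $g$, $\chi(E)\neq0$. Choose a fermionic test function $f$ such that $f':=\chi(E+p)f\ne0$, and let $\phi:=Wb^*(f)\Omega$. Then
\[
e^{-it(H-E)}\chi(H)\bar P\phi=b^*(e^{-itp}f')\Psi+o(1).
\]
As $t\to\infty$, $\one_{|x|>2t}\,e^{-itp}f'\to0$ and $\one_{Q'>t}\Psi\to0$. Choosing $R$ with $\|\one_{Q'>R}\phi\|$ small enough, we get
\[
\|\one_{Q'\le3t}\,e^{-itH}\chi(H)\bar P\,\one_{Q'\le R}\|\ge c>0
\]
for large $t$. This gives the lower bound $ct^{-s}$.

\emph{Saturation.} By Lemma \ref{lem:vac} and \eqref{eq:aO}, $\|\bar P'\Omega\|\le\|\tilde N^{1/2}\Omega\|\lesssim g$. Also $Y\Omega=\Omega+O(g)$. So, for $\phi=\phi'=c^*(f)\Omega$,
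\[
e^{itE}S(t)=\la f,e^{-it\omega}f\ra\,(1+O(g)).
\]
Fix $f$ with $\check f$ smooth, supported in the unit ball, and of nonzero integral.

For fermions, $\la f,e^{-itp}f\ra\sim c_ft^{-3}$ as $t\to\infty$, with $c_f\ne0$. If $r=4$, Proposition \ref{prop:loc} and \eqref{eq:chi} give
\[
e^{itE}\la\phi,e^{-itH}\chi(H)\bar P\phi\ra=c_ft^{-3}\big(\chi(E)+O_\chi(g)+o(1)\big).
\]
Since $\phi\in D(Q^s)$ for all $s$, this completes (i). In Case II, a bosonic $f$ gives in the same way, by \eqref{eq:KG}, the lower bound $ct^{-3/2}$ for all $s$.

For $s=3/2$, take a bosonic $f$ with $\check f(x)=|x|^{-3}\one_{1\le|x|\le\eta\sqrt t}$, where $\eta>0$ is small and fixed. By \eqref{eq:KG}, $|\la f,e^{-it\omega}f\ra|\gtrsim t^{-3/2}\log^2t$. The function $f$ is a sum of $O(\log t)$ pieces supported in $R/2\le|x|\le R$, each of norm $\lesssim R^{-3/2}$. By Proposition \ref{prop:loc}, the error is $O(g\,t^{-3/2}\log^2t)$. Since $\|\la\Qt\ra^{3/2}\phi\|^2\lesssim\log t$, we obtain the lower bound $ct^{-3/2}\log t$.\qed

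\section{Proof of Proposition \ref{prop:counter}}\label{S5}

The kernel $h^{(2)}$ is smooth in $k$ and analytic in $(p_1,p_2)$. So, for some values of the discrete indices, it does not vanish near a point $(p_1^0,p_2^0,k_0)$ with $k_0\ne0$ and $p_1^0,p_2^0>m_*:=\omega(k_0)$. Take $G^{(1)}=0$ and $G^{(2)}=(f_1\otimes f_2\otimes h)/h^{(2)}$, supported near this point. The $f_i$ are smooth and normalized, and $h\ne0$ is supported in $\omega\ge m_*$. Then
\[
H_I=Ba^*(h)+B^*a(h),\qquad B:=b_+^*(f_1)b_-^*(f_2).
\]
Since $H_I\cN^{-1}$ is bounded, $H$ is self-adjoint on $D(H_0)$ for every $g$. Particles of energy less than $m_*$ do not interact. We restrict $H$ to the invariant subspace which contains none of them, and let $E$ be the bottom of the spectrum there.

The spectrum below $E+m_*$ is discrete. To see this, let $\Pi:=\one_{[0,m_*-\varepsilon)}(H-E)$. The proof of \eqref{eq:pull} now applies to all species. It shows that $c(\cdot)\Pi$ is a finite sum of terms $\int\vartheta(t)e^{it\omega}f\otimes A(t)\,dt$, with $f\in\{f_1,f_2,h\}$ and $A(t)$ uniformly bounded. Hence $\|\dG(1-\pi_n)^{1/2}\Pi\|\to0$ if the finite rank projections $\pi_n$ tend strongly to $1$. The particle number is bounded by $H_0/m_*$, so $\Pi$ is a norm limit of finite rank operators.

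Suppose that $H$ has only one eigenvector $\Psi$, up to scalars. Then
\begin{equation}\label{eq:gap}
H\Psi=E\Psi,\qquad H-E\ge m_*\quad\text{on }\Psi^\perp .
\end{equation}
The parity of the total number of neutrinos and bosons, antineutrinos not counted, is conserved. Hence $a^\sharp(h')\Psi\perp\Psi$ for all $h'$.

\emph{Proof of (i).} Let $h$ be the indicator function of the part of a small ball around $k_0$ where $|k|\ge|k_0|$. Then $Z_\eta:=\la h,(\omega-m_*+\eta)^{-1}h\ra\to\infty$ as $\eta\downarrow0$. Set
\[
h':=Z_\eta^{-1}(\omega-m_*+\eta)^{-1}h,\qquad h'':=(\omega-m_*)h',\qquad y:=a^*(h')\Psi .
\]
Since $\la h,h'\ra=1$, we have $(H-E-m_*)y=a^*(h'')\Psi+gB^*\Psi$. Thus
\[
\la y,(H-E-m_*)y\ra=\la h',h''\ra+\la a(h'')\Psi,a(h')\Psi\ra+g\la B\Psi,a(h')\Psi\ra .
\]
As $\eta\to0$, both $\la h',h''\ra$ and $\|h''\|$ tend to $0$. The pull-through formula reads
\[
a(\xi_3)\Psi=-g\,h(\xi_3)(H-E+\omega)^{-1}B\Psi ,
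\]
and the probability density $h'h$ concentrates on $\omega=m_*$. Therefore
\[
\la y,(H-E-m_*)y\ra\longrightarrow-g^2\la B\Psi,(H-E+m_*)^{-1}B\Psi\ra .
\]
If $B\Psi$ were zero, then $a(\cdot)\Psi=0$ and $H_I\Psi=0$, so that $\Psi$ would be a multiple of $\Omega$. But $B\Omega\ne0$. So the limit is negative, which contradicts \eqref{eq:gap}.

\emph{Proof of (ii).} Let $h$ be smooth, and let $A$ be $a(h)+a^*(h)$ or $ia^*(h)-ia(h)$. Then
\[
m_*\|A\Psi\|^2\le\la A\Psi,(H-E)A\Psi\ra=\tfrac12\la\Psi,[A,[H,A]]\Psi\ra=\la h,\omega h\ra .
\]
So $\|a(h)\Psi\|$ is bounded uniformly in $g$, and $E\ge g\la\Psi,H_I\Psi\ra\ge-Cg$. On the other hand, consider the product of $(\Omega+B\Omega)/\sqrt2$ with the coherent state of amplitude $-\alpha h$. Its energy is $C+\alpha^2\la h,\omega h\ra-g\alpha\|h\|^2$. Optimizing over $\alpha$ gives $E\le C-cg^2$. This is a contradiction for large $g$.\qed

\appendix

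\section{Decomposition of the interaction}\label{appA}

We prove Lemma \ref{lem:dec}, taking $r=2$ in Case II. Up to uniformly bounded constants, the two components of a spherical wave are $p\,j_\ell(p|x|)$ times a normalized spinor harmonic. Here $\ell=j\pm\frac12$ and $j_\ell$ is the spherical Bessel function; see \cite[Section 4.6]{Th} and \cite[Appendix A]{BFG}. We have $|j_\ell(z)|\le|z|^\ell e^{|\mathrm{Im}\,z|}/(2\ell+1)!!$. Hence $h^{(l)}/(p_1p_2)$ is entire in $(p_1,p_2)$. On compact sets it is $O(\nu_{\gamma_1}^2\nu_{\gamma_2}^2)$, together with its derivatives in $p_1,p_2$, and also in $k$ in Case II.

Let $\mathfrak g:=\gh_Z$ in Case I and $\mathfrak g:=H^2(\R^3;\C^3)$ in Case II. In Case II, $\|\check h\|_{L^1}\lesssim\|h\|_{\mathfrak g}$. For fixed $l,\gamma_1,\gamma_2$, the $\mathfrak g$-valued function
\[
\tilde F:=F^{(l)}/(\nu_{\gamma_1}\nu_{\gamma_2}p_1p_2)
\]
has derivatives up to order $r$ which are $O(\nu_{\gamma_1}\nu_{\gamma_2})$. By reflections of higher order, it extends to $\R^2$ with the same bounds and with support in a fixed compact set. Write
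\[
\tilde F(p_1,p_2)=\iint e^{i(u_1p_1+u_2p_2)}\hat F(u_1,u_2)\,du_1du_2 .
\]
Since $\zeta=1$ on $[0,\Lambda]$, the corresponding part of $H_I$ is
\[
\iint b^*(f_{\gamma_1,u_1})\,b^*(f_{\gamma_2,u_2})\,a^\sharp\,du_1du_2,
\]
where $a^\sharp$ is $a(\overline{\hat F(u_1,u_2)})$ for $l=1$ and $a^*(\hat F(u_1,u_2))$ for $l=2$. We normalize the boson function so that it lies in $\cB$, and take $d\mu=C\|\hat F\|_{\mathfrak g}\,du_1du_2$. We then sum over $l,\gamma_1,\gamma_2$ and add the adjoint terms.

Let $(v,v')$ be linear coordinates in which $v$ is $u_1$, $u_2$ or $u_1-u_2$. Apply Plancherel's theorem in $v'$ and the $L^1$--$L^\infty$ bound for the Fourier transform in $v$. This gives
\[
\sup_v\int\la(v,v')\ra^{2r}\|\hat F\|_{\mathfrak g}^2\,dv'\lesssim\nu_{\gamma_1}^2\nu_{\gamma_2}^2 .
\]
By the Cauchy--Schwarz inequality, $\int\|\hat F\|_{\mathfrak g}\,dv'\lesssim\nu_{\gamma_1}\nu_{\gamma_2}\la v\ra^{1/2-r}$. This is summable over $\gamma_1,\gamma_2$, and the sum is $\lesssim w(v)$.\qed

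\section{Products of time-evolved fields}\label{appB}

\begin{lem}\label{lem:mom}
In Case II, let $g\le1$. Let $t_1,\dots,t_n$ be a monotone sequence of real numbers, and let $n_q$ be the number of its terms in $[q,q+1)$. Suppose that each $B_j$ is either a contraction on $\gF_D$ or of the form $a^\sharp(h_j)$ with $h_j\in\cB$. If $\Xi$ has at most $N$ bosons, then
\[
\|\tau_{t_n}(B_n)\cdots\tau_{t_1}(B_1)\Xi\|\le C^n\sqrt{N!}\,\|\Xi\|\prod_{q\in\mathbb Z}n_q! .
\]
\end{lem}

\begin{proof}
For finite families $\mathbf h=(h_i)_{i\in I}$ in the unit ball of $\gh_Z$ and $\mathbf r=(r_i)_{i\in I}$ in $[1,\infty)$, define on $\cD$
\[
\|y\|_{\mathbf h,\mathbf r}:=\sum_{I'\subset I}\Big(\prod_{i\notin I'}r_i\Big)\Big\|\prod_{i\in I'}a(h_i)\,y\Big\| .
\]
A contraction on $\gF_D$ does not increase these norms. Let $\|h\|\le1$. The commutation relations and $\|a^*(h)y\|\le\|a(h)y\|+\|y\|$ give
\begin{equation}\label{B1}
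\|a^\sharp(h)y\|_{\mathbf h,\mathbf r}\le\|y\|_{(\mathbf h,h),(\mathbf r,r)},\qquad r:=1+\sum_{i\in I}|\la h_i,h\ra| .
\end{equation}

We claim that
\begin{equation}\label{B2}
\|e^{-isH}y\|_{\mathbf h,\mathbf r}\le\|y\|_{e^{is\omega}\mathbf h,\,\mathbf r+\mathbf d},\qquad d_i:=g\Big|\int_0^s\|[H_I,a(e^{is'\omega}h_i)]\|\,ds'\Big| .
\end{equation}
Say $s\ge0$, and let
\[
y_{I'}(s'):=\Big\|\prod_{i\in I'}a(e^{i(s-s')\omega}h_i)\,e^{-is'H}y\Big\|,\qquad\alpha_i(s'):=g\|[H_I,a(e^{i(s-s')\omega}h_i)]\| .
\]
The commutators $[H_I,a(h)]$ act on $\gF_D$ only. Duhamel's formula therefore gives $\dot y_{I'}\le\sum_{i\in I'}\alpha_i\,y_{I'\setminus\{i\}}$. It follows that
\[
\sum_{I'\subset I}y_{I'}(s')\prod_{i\notin I'}\Big(r_i+\int_{s'}^s\alpha_i\Big)
\]
is nonincreasing in $s'$. Comparing $s'=s$ with $s'=0$ proves \eqref{B2}.

Start with the empty family, and remove the factors of
\[
B_ne^{-i(t_n-t_{n-1})H}B_{n-1}\cdots B_1e^{-it_1H}\Xi
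\]
from left to right, using \eqref{B1} and \eqref{B2}. When $B_i$ is reached, a function $h_j$ with $j>i$ has become $e^{i(t_j-t_i)\omega}h_j$. By \eqref{eq:disp}, the weight given to $h_i$ is then $\lesssim S_i:=\sum_{j=1}^nw(t_i-t_j)$, and $S_i\ge1$. The path $t_i\to\dots\to t_1\to0$ consists of two monotone pieces, and $\|[H_I,a(e^{is\omega}h_i)]\|\lesssim w(s)$. So the later increments of this weight add up to at most a constant. At the end, every product of annihilation operators applied to $\Xi$ has norm at most $\sqrt{N!}\,\|\Xi\|$. We obtain the bound $C^n\sqrt{N!}\,\|\Xi\|\prod_iS_i$.

Let $n(i)$ be the number $n_q$ of the interval which contains $t_i$. Then
\[
\sum_i\frac{S_i}{n(i)}\le\sum_j\sum_q\ \sup_{t\in[q,q+1)}w(t-t_j)\le Cn .
\]
Using $x\le e^x$, we conclude that $\prod_iS_i\le e^{Cn}\prod_qn_q^{n_q}\le e^{(C+1)n}\prod_qn_q!$.
\end{proof}

\end{document}
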